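\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem*{lemma}{Lemma}
\newtheorem*{frobenius}{Frobenius' theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A short proof of the classification of\\ linear preservers of semipositivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tian and Xu recently classified all linear maps, invertible or not, that preserve semipositivity of real $m\times n$ matrices relative to proper cones. We give a short proof of their full theorem. It rests on one explicit test matrix and on one elementary fact, used twice: a linear map that is pointwise a multiple of a linear map of rank at least two is a constant multiple of it. The proof also shows that the source cones need not be convex. In addition, we simplify the proof of their second theorem, on preservers of inverse-nonnegative matrices.
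\end{abstract}

\section{Introduction}

Let $M_{m,n}$ be the space of real $m\times n$ matrices. Vectors are columns, except that $r$ always denotes a row in $M_{1,n}$. A \emph{proper cone} $Q$ is a closed convex cone with $Q\cap(-Q)=\{0\}$ and nonempty interior $Q^\circ$. Its dual cone is $Q^*=\{v:v^Tz\ge0\text{ for all }z\in Q\}$, and we put $Q^+=Q^*\setminus\{0\}$.

Fix $m,n\ge2$ and proper cones $K,H\subseteq\R^n$ and $C,D\subseteq\R^m$. The set of \emph{$(K,C)$-semipositive} matrices is
\[
 S(K,C)=\{A\in M_{m,n}:Ax\in C^\circ\text{ for some }x\in K^\circ\},
\]
and $S(H,D)$ is defined likewise. Call $Y\in M_{n,n}$ \emph{admissible} if it is invertible and $Y^{-1}K\subseteq H$. The \emph{pencil} of a linear map $\Psi:M_{1,n}\to M_{m,n}$ is the linear map $\mathcal Y:\R^m\to M_{n,n}$ defined by $d^T\Psi(r)=r\mathcal Y(d)$.

\begin{theorem}[{Tian and Xu \cite[Theorem 1.2]{TX}}]\label{A}
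A linear map $L:M_{m,n}\to M_{m,n}$ satisfies $L(S(K,C))\subseteq S(H,D)$ if and only if it has at least one of the following forms.
\begin{itemize}
\item[\textup{(I)}] $L(A)=XAY$, where $X\in M_{m,m}$, $XC^\circ\subseteq D^\circ$, and $Y$ is admissible.
\item[\textup{(II)}] $L(A)=\Psi(u^TA)$, where $u\in C^+$, the map $\Psi:M_{1,n}\to M_{m,n}$ is linear, and its pencil $\mathcal Y(d)$ is admissible for every $d\in D^+$.
\end{itemize}
In \textup{(I)}, $\rank L=n\rank X$. In \textup{(II)}, $\Psi$ is injective and $\rank L=n$. The maps in both classes are exactly the maps in \textup{(I)} with $\rank X=1$.
\end{theorem}

\paragraph{Previous work.}
For nonnegative orthants, the preservers of the prescribed form $A\mapsto XAY$ were determined in \cite{DGJJT,CKS}. Dorsey, Gannon, Jacobson, Johnson and Turnansky \cite{DGJJT} conjectured that every invertible preserver has this form. Jayaraman and Mer \cite{JM} proved the conjecture for $m\ge n$. Mer \cite{Mer} proved it for all $m,n\ge2$, by classifying the largest affine spaces of semipositive matrices and applying a rank-one preserver theorem.

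Tian and Xu removed the invertibility assumption and allowed arbitrary proper cones. To our knowledge, theirs is the only previous proof of Theorem~\ref{A}. It uses seven lemmas and three propositions, and has three main stages.
\begin{enumerate}
\item It classifies the subspaces of least codimension that miss $S(K,C)$. This takes a separation argument for each $x\in K^\circ$, a dimension count in an orthogonal complement, and an analysis of the equality case \cite[Lemmas 2.3 and 3.2]{TX}.
\item It factors each row map $A\mapsto d^TL(A)$, and assembles the factorizations using a basis inside $D^*$ and its pairwise sums \cite[Lemma 3.3 and Proposition 4.1]{TX}.
\item It derives the cone conditions separately for the two resulting forms, with a sign correction for the first \cite[Propositions 5.1 and 5.2]{TX}.
\end{enumerate}

\paragraph{What is new.}
Our contribution is the proof in Section~\ref{proof}. It classifies no subspaces: the single test matrix \eqref{test} replaces the first stage. The lemma that produces this matrix, applied once more, replaces the second stage. The factors we obtain are admissible by construction, so the third stage reduces to the observation \eqref{sign}. The argument never applies separation to $K$ or $C$, and therefore extends Theorem~\ref{A} to nonconvex source sets.

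We keep from \cite{TX} the idea of examining $d^TL(A)$ for $d\in D^+$. Our Step~1 is the duality argument of \cite[Lemma 3.1]{TX}. Sufficiency and the rank statements are routine in both proofs.

Section~\ref{second}, which is not needed for Theorem~\ref{A}, simplifies the proof of the second main theorem of \cite{TX}.

\section{Preliminaries}

We use the following textbook facts about a proper cone $Q$ \cite[Chapter 1]{BP}: $Q$ is the closure of $Q^\circ$, the cone $Q^*$ is proper, $Q^{**}=Q$, and
\begin{equation}\label{int}
 z\in Q^\circ\iff v^Tz>0\text{ for all }v\in Q^+.
\end{equation}
We also use the standard theorem of the alternative (see \cite{CHS}):
\begin{equation}\label{alt}
 B\in S(H,D)\iff\text{for every }d\in D^+\text{ there is }h\in H\text{ with }d^TBh>0.
\end{equation}
The forward implication follows from \eqref{int}. If $B\notin S(H,D)$, a hyperplane separates the disjoint convex sets $BH^\circ$ and $D^\circ$. By continuity, there is then $d\ne0$ with $d^TBh\le d^Tz$ for all $h\in H$ and $z\in D$. Taking $h=0$ gives $d\in D^+$, and taking $z=0$ shows that the right side of \eqref{alt} fails.

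Since $K\ne\{0\}$ and $H\cap(-H)=\{0\}$, every admissible $Y$ satisfies
\begin{equation}\label{sign}
 \lambda Y\text{ is admissible}\iff\lambda>0.
\end{equation}

Our only lemma is a form of a well-known fact about two locally linearly dependent operators; see \cite{BS} for the general theory.

\begin{lemma}
Let $F,G:V\to W$ be linear maps between finite-dimensional real vector spaces, with $\rank F\ge2$. If $Gx\in\R Fx$ for all $x$ in a nonempty open set, then $G=\lambda F$ for some $\lambda\in\R$.
\end{lemma}

\begin{proof}
Let $f_j$ and $g_j$ be the coordinates of $F$ and $G$ in a basis of $W$, ordered so that the linear forms $f_1,f_2$ are independent. The polynomial identities $f_1g_j=f_jg_1$ hold on an open set, hence everywhere. On $\ker f_1$ we have $f_2g_1\equiv0$ and $f_2\not\equiv0$, so $g_1\equiv0$ there. Thus $g_1=\lambda f_1$ for some $\lambda$. Cancelling $f_1$ gives $g_j=\lambda f_j$ for all $j$.
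\end{proof}

\section{Proof of Theorem~\ref{A}}\label{proof}

\subsection*{Necessity}

Suppose that $L(S(K,C))\subseteq S(H,D)$. For $b,d\in\R^m$, define $Y_b(d)\in M_{n,n}$ by
\[
 d^TL(br)=r\,Y_b(d)\qquad(r\in M_{1,n}).
\]
Thus $Y_b$ is the pencil of $r\mapsto L(br)$. The matrices $Y_b(d)$ are bilinear in $(b,d)$. They determine $L$, because the products $br$ span $M_{m,n}$. Fix $a\in C^\circ$.

\medskip
\noindent\textbf{Step 1.} \emph{$Y_b(d)$ is admissible for all $b\in C^\circ$ and $d\in D^+$.}

Write $Y=Y_b(d)$. If $x\in K^\circ$ and $rx>0$, then $(br)x\in C^\circ$, so $L(br)\in S(H,D)$. Hence, by \eqref{alt},
\begin{equation}\label{row}
 rx>0\text{ for some }x\in K^\circ\quad\Longrightarrow\quad rYh>0\text{ for some }h\in H.
\end{equation}
If $r\ne0$, then $r$ or $-r$ satisfies the hypothesis of \eqref{row}, so $rY\ne0$. Thus $Y$ is invertible. For $v\in H^*$, the row $r=-v^TY^{-1}$ violates the conclusion of \eqref{row}, so $v^TY^{-1}x\ge0$ for all $x\in K^\circ$. Hence $Y^{-1}K^\circ\subseteq H^{**}=H$, and taking closures gives $Y^{-1}K\subseteq H$.

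\medskip
\noindent\textbf{Step 2.} \emph{$Y_b(d)\in\R Y_a(d)$ for all $b\in\R^m$ and $d\in D^+$.}

Suppose that $Z=Y_b(d)Y_a(d)^{-1}$ is not a scalar matrix. By the Lemma with $F=I_n$ and $G=Z$, there is $x\in K^\circ$ with $Zx\notin\R x$. Choose a row $r$ with $rx=0$ and $rZx=-1$, and put
\begin{equation}\label{test}
 A=br-a(rZ).
\end{equation}
Then $Ax=a$, so $A\in S(K,C)$ and $L(A)\in S(H,D)$. But
\[
 d^TL(A)=rY_b(d)-rZ\,Y_a(d)=0,
\]
which contradicts \eqref{alt}.

\medskip
\noindent\textbf{Step 3.} \emph{$L$ has form \textup{(I)} or \textup{(II)}.}

By Step~1, the image of the linear map $Y_a:\R^m\to M_{n,n}$ contains an admissible matrix $Y$.

\emph{Suppose this image is the line $\R Y$.} Since $D^+$ spans $\R^m$, Step~2 gives $Y_b(d)\in\R Y$ for all $b$ and $d$. By bilinearity, $Y_b(d)=(d^TXb)Y$ for some $X\in M_{m,m}$; that is, $L(A)=XAY$. Step~1 and \eqref{sign} give $d^TXb>0$ for all $b\in C^\circ$ and $d\in D^+$. So $XC^\circ\subseteq D^\circ$ by \eqref{int}, and (I) holds.

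\emph{Suppose the image has dimension at least two.} By Step~2, the Lemma applies to $F=Y_a$ and $G=Y_b$ on the interior of $D^*$. It gives $Y_b=\lambda(b)Y_a$ for every $b$. Since $Y_b$ is linear in $b$, we have $\lambda(b)=u^Tb$ for some $u\in\R^m$. Thus $L(br)=(u^Tb)L(ar)$; that is, $L(A)=\Psi(u^TA)$ with $\Psi(r)=L(ar)$. Step~1 and \eqref{sign} give $u^Tb>0$ for all $b\in C^\circ$, so $u\in C^+$. The pencil of $\Psi$ is $Y_a$, which is admissible on $D^+$ by Step~1. So (II) holds.

\subsection*{Sufficiency}

Let $x\in K^\circ$, $Ax\in C^\circ$ and $d\in D^+$. In case (I), the vector $h=Y^{-1}x\in H$ satisfies $d^TL(A)h=d^TXAx>0$. In case (II), the vector $h=\mathcal Y(d)^{-1}x\in H$ satisfies $d^TL(A)h=u^TAx>0$. In both cases $L(A)\in S(H,D)$ by \eqref{alt}.

\subsection*{Ranks and intersection}

In (I), the image of $L$ consists of the matrices whose $n$ columns lie in the image of $X$, so $\rank L=n\rank X$. In (II), the identity $d^T\Psi(r)=r\mathcal Y(d)$ for any one $d\in D^+$ shows that $\Psi$ is injective. Since $A\mapsto u^TA$ is onto $M_{1,n}$, we get $\rank L=n$. A map in both classes therefore has $\rank X=1$.

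Conversely, let $X=wu^T$ in (I), and take $a\in C^\circ$. Since $Xa\ne0$, we may rescale so that $u^Ta=1$, and then $w=Xa\in D^\circ$. For $b\in C^\circ$ we have $(u^Tb)w\in D^\circ$, so $u^Tb>0$ by \eqref{int}. Hence $u\in C^+$. Finally, $L(A)=\Psi(u^TA)$ with $\Psi(r)=wrY$, whose pencil $(d^Tw)Y$ is admissible for every $d\in D^+$. So $L$ also has form (II). \qed

\begin{remark}[Nonconvex source sets]
Let $\Omega\subseteq\R^n$ and $\Gamma\subseteq\R^m$ be any nonempty open sets, with $\Gamma$ closed under multiplication by positive scalars. Let $H\subseteq\R^n$ and $D\subseteq\R^p$ be proper cones, where $p\ge1$. With $\Omega,\Gamma$ in place of $K^\circ,C^\circ$, the same proof shows that a linear map $L:M_{m,n}\to M_{p,n}$ sends $\{A:A\Omega\cap\Gamma\ne\varnothing\}$ into $S(H,D)$ if and only if it has form (I) or (II). Here $X\in M_{p,m}$, the map $\Psi$ takes values in $M_{p,n}$, admissibility is defined by $Y^{-1}\Omega\subseteq H$, and the condition on $u$ is that $u^Tb>0$ for all $b\in\Gamma$.
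\end{remark}

\section{Minimal semipositivity}\label{second}

In this section, inequalities between matrices are entrywise. The square minimally semipositive matrices are the members of
$\mathcal I_n=\{A\in M_{n,n}:A\text{ is invertible and }A^{-1}\ge0\}$; see \cite{CKS}.

\begin{theorem}[{Tian and Xu \cite[Theorem 1.3]{TX}}]\label{B}
Let $n\ge2$. A linear map $L:M_{n,n}\to M_{n,n}$ satisfies $L(\mathcal I_n)\subseteq\mathcal I_n$ if and only if it has the form $A\mapsto XAY$ or $A\mapsto XA^TY$ with $X,Y\in\mathcal I_n$. In particular, every such map is invertible.
\end{theorem}

As in \cite{TX}, we reduce to a classical theorem. For completeness, the appendix proves the version we need.

\begin{frobenius}[\cite{F}]
Let $L:M_{n,n}\to M_{n,n}$ be linear, and suppose that $\det L(A)=c\det A$ for all $A$, where $c\ne0$. Then $L$ has the form $A\mapsto XAY$ or $A\mapsto XA^TY$ with $X,Y$ invertible.
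\end{frobenius}

The limit argument with two signs below is from \cite{TX}. What is new is the restriction to diagonal families. It replaces the Schur complement parametrization, the divisibility computation and the irreducibility of the determinant in \cite[Lemma 8.1]{TX}. We also check directly the sign conditions that \cite{TX} quotes from \cite{CKS}.

\begin{proof}[Proof of Theorem~\ref{B}]
The stated maps are preservers, since $\mathcal I_n$ is closed under products and transposition. Conversely, suppose that $L(\mathcal I_n)\subseteq\mathcal I_n$, and put $f(A)=\det L(A)$. Then $f(I)\ne0$.

Let $M,N$ be invertible with $M^{-1},N^{-1}>0$, and put $A(t)=M\diag(t)N$ for $t\in\R^n$. If no $t_j$ is zero, then
\[
 A(t)^{-1}=\sum_j t_j^{-1}P_j,\qquad P_j=N^{-1}e_je_j^TM^{-1}>0.
\]
Now let $t$ have exactly one zero coordinate, $t_i$. For small $\varepsilon>0$, both matrices $A(\pm t+\varepsilon e_i)$ lie in $\mathcal I_n$, because the term $\varepsilon^{-1}P_i$ dominates their inverses. Their images lie in $\mathcal I_n$ and tend to $\pm L(A(t))$ as $\varepsilon\to0$. If $L(A(t))$ were invertible, we would get $\pm L(A(t))^{-1}\ge0$, which is impossible.

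By continuity, the polynomial $t\mapsto f(A(t))$ therefore vanishes on every coordinate hyperplane. So each of its monomials contains every $t_i$. Its degree is at most $n$, and hence
\[
 f(M\diag(t)N)=t_1\cdots t_n\,f(MN).
\]
This polynomial identity holds for a nonempty open set of pairs $(M,N)$, so it holds for all pairs. Taking $N=M^{-1}$ gives $f(A)=f(I)\det A$ for every $A$ that is diagonalizable over $\R$. Such matrices fill a neighbourhood of $\diag(1,2,\dots,n)$, so the identity holds for all $A$.

Frobenius' theorem now gives one of the two forms, with $X,Y$ invertible. In either case, preservation means that $Y^{-1}PX^{-1}\ge0$ for every invertible $P\ge0$. Taking $P=e_ie_j^T+\varepsilon I$ and letting $\varepsilon\downarrow0$ gives $(Y^{-1})_{ki}(X^{-1})_{jl}\ge0$ for all $i,j,k,l$. Thus all nonzero entries of $X^{-1}$ and $Y^{-1}$ have the same sign. Replacing $X,Y$ by $-X,-Y$ if necessary, we get $X,Y\in\mathcal I_n$.
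\end{proof}

\appendix
\section{Proof of Frobenius' theorem}

This is the classical argument through rank-one matrices (compare \cite{MM}), with $n\ge2$.

Reducing $B$ to the form $\diag(I_k,0)$ shows that $\rank B$ is the largest degree of $s\mapsto\det(A+sB)$ over invertible $A$. Hence $\rank L(B)\ge\rank B$. So $L$ is bijective, and the same inequality for $L^{-1}$ shows that $L$ preserves rank.

For a nonzero column $p$ and a nonzero row $q$, put $\mathcal R_p=\{pr:r\in M_{1,n}\}$ and $\mathcal C_q=\{bq:b\in\R^n\}$. Let $\mathcal V$ be an $n$-dimensional space of matrices of rank at most one that contains $pq$. The matrix $pq+br$ has rank two when $b\notin\R p$ and $r\notin\R q$, so $\mathcal V\subseteq\mathcal R_p\cup\mathcal C_q$. A subspace contained in the union of two subspaces lies in one of them. Hence $\mathcal V=\mathcal R_p$ or $\mathcal V=\mathcal C_q$.

Transposing the values of $L$ if necessary, we may thus assume that $L(\mathcal R_{e_1})=\mathcal R_p$ for some $p\ne0$. Then $L(e_1r)=prY$ with $Y$ invertible. Replace $L$ by $A\mapsto L(A)Y^{-1}$, so that $L(e_1r)=pr$. For $r\ne0$, the space $L(\mathcal C_r)$ contains $pr$ and differs from $\mathcal R_p=L(\mathcal R_{e_1})$, so it equals $\mathcal C_r$. Therefore $d^TL(br)\in\R r$ for all $b,d,r$. By the Lemma, $d^TL(br)=\lambda(b,d)\,r$ with $\lambda(b,d)$ independent of $r$. By bilinearity, $\lambda(b,d)=d^TXb$ for some $X$. So $L(A)=XA$, and $X$ is invertible because $L$ is. \qed

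\end{document}
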